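# Knight–lout duality with ties and matroid constraints, and the hardness of three selfish players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine, Sheffield and Stange proved that "gallant knights" who take turns selecting morsels divide them exactly as greedy "boorish louts" do in the reversed turn order. Their theorem assumes strict rankings and unconstrained selection. We extend it to knights with arbitrary ties and to an arbitrary matroid constraint on the selected morsels. We show that it extends neither to other hereditary constraints nor to partially ordered rankings.

We also settle the question they raised about selfish players: computing an optimal play for three players with additive enjoyments is PSPACE-hard. Hardness for additive players was previously known only when their number is unbounded. It follows that in the group form of the duality with $k$ players, $k-1$ is the only nontrivial tractable group size, unless P = PSPACE.

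## 1. Introduction

### Previous results

In a selection game, players take morsels from a table in a fixed turn order. Kohler and Chandrasekaran [KC] solved the game for two selfish players who consume all the morsels, by reversing the turn order. See also [LS, KNWX].

Levine, Sheffield and Stange [LSS] generalized this to any number of *gallant knights*, who put the other players' plates before their own. With strict rankings, every optimal play gives the division produced by greedy play in the reversed order [LSS, Theorem 1]. They also treat mixtures of knight turns and greedy turns (Theorem 4), identical copies of morsels (Remark 6), and selections made by groups of $k-1$ out of $k$ players (Theorem 7). They point out that their proof needs greedy play to be deterministic. It therefore fails when one player has no preference between two morsels and another player does. A related reversal theorem holds for voting by veto, again with strict rankings [Mo, PCL].

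For $k\ge3$ selfish players, [LSS] observe that no efficiently computable equilibrium is known. Kalinowski, Narodytska, Walsh and Xia [KNWX] proved PSPACE-hardness for an unbounded number of additive players. The case of a fixed number is Challenge 5 in Walsh's survey [Wa]. In September 2026, Goldberg, Hollender and Tyrovolas [GHT] reported it as still open. They proved hardness for non-additive utilities in round-robin order: PSPACE-hardness for two submodular players, and NP-hardness for eleven players with OXS (assignment) utilities.

### What is new

- **Theorem 1** extends the duality, including its mixed form, to ties and matroid constraints simultaneously. It contains Theorems 1 and 4 and Remark 6 of [LSS]. Section 4 shows that its hypotheses cannot be dropped.
- **Theorem 2** proves PSPACE-hardness for three selfish additive players. Thus no efficiently computable duality covers that case unless P = PSPACE.
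- **Corollary 3** classifies the group game for every group size.

As in [LSS] and [KNWX], the turn order is part of the input. We make no hardness claim for the special case of round-robin order.

## 2. Definitions and statements

### The game

Let $M$ be a matroid of rank at least $m$ on a finite set $E$ of morsels. On turn $t=1,\dots,m$, player $P_t$ selects a new morsel $a_t$. The set of all selected morsels must remain independent in $M$.

The free matroid gives the game of [LSS]. Other matroids express, for example, nested quotas on kinds of food, or the requirement that selected edges of a graph form a forest.

Player $i$ ranks morsels by a function $u_i:E\to\mathbb R$, with ties allowed. For plates $A,A'\subseteq E$ of equal size, write $A\preceq_i A'$ if some bijection $f:A\to A'$ satisfies $u_i(a)\le u_i(f(a))$ for all $a$. Equivalently, for every threshold, $A'$ has at least as many morsels above the threshold as $A$ has. In particular, adding a common morsel to both plates does not affect the comparison. Write $\sim_i$ and $\prec_i$ for the associated equivalence and strict order.

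Let $A_i(\mathbf a)=\{a_t:P_t=i\}$. In player $i$'s **knight order**, $\mathbf a<_i\mathbf b$ if one of the following holds:

- **(K1)** $A_j(\mathbf a)\preceq_j A_j(\mathbf b)$ for all $j\ne i$, strictly for at least one such $j$.
- **(K2)** $A_j(\mathbf a)\sim_j A_j(\mathbf b)$ for all $j\ne i$, and $A_i(\mathbf a)\prec_i A_i(\mathbf b)$.

Each player's preference is any strict partial order extending her knight order. Write $\mathbf a\approx\mathbf b$ if $A_j(\mathbf a)\sim_jA_j(\mathbf b)$ for every $j$. The knight orders depend only on $\approx$-classes.

Each turn is designated in advance as a **knight turn** or a **lout turn**. On a lout turn, the mover must take one of her favourite available morsels. We impose one condition, which is vacuous when all turns are knight turns.

- **(L)** If a player who has a lout turn is indifferent between two morsels, then they are *copies*: every player is indifferent between them, and exchanging them is an automorphism of $M$.

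An **equilibrium** chooses a move at every node of the game tree. The outcome reached from each node must be maximal, for the mover, among the outcomes reached from its children. The play it produces from the root is an **optimal play**. This is subgame perfection as defined in [LSS], and equilibria exist by backward induction.

### The dual procedure

The **priority order** lists the lout turns in increasing order, followed by the knight turns in decreasing order.

An **assignment** is a sequence $\mathbf b=(b_1,\dots,b_m)$ of distinct morsels forming an independent set. It is **greedy** if the values $u_{P_t}(b_t)$, read in priority order, form a lexicographically maximal vector.

With strict rankings, this is exactly the outcome of louts playing in priority order. With ties, each lout secures the best quality still possible and leaves the choice among equally good morsels until later. This treatment of ties comes from serial dictatorship [Sv]. See [Ka] for a related use under matroid constraints.

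**Theorem 1.** *Assume (L), and let $\mathbf b$ be a greedy assignment.*

1. *Every optimal play $\mathbf a$ satisfies $\mathbf a\approx\mathbf b$.*
2. *In every equilibrium, the move at a knight turn is simultaneously best for all other players. That is, for each $j$ other than the mover, it leads to a plate that is $\succeq_j$ the plate resulting from any alternative move.*
3. *If preferences are exactly the knight orders, then $\mathbf b$ is itself an optimal play.*
4. *A greedy assignment can be found in polynomial time, given an independence oracle for $M$.*

Breaking ties arbitrarily and applying [LSS] does not give this result. Suppose knights 1 and 2 divide $\{x,y\}$ in that order, where player 1 prefers $x$ and player 2 is indifferent. Every optimal play gives $x$ to player 1. In the reversed lout game, an arbitrary tie-break may give it to player 2.

### Selfish players and groups

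A **selfish** player maximizes the sum of $u_i$ over her own plate. In the next two statements, selection is unconstrained, all morsels are consumed, and enjoyments are integers written in binary.

**Theorem 2.** *For every fixed $k\ge3$, computing the division produced by an optimal play of $k$ selfish players is PSPACE-hard, and can be done in polynomial space.*

*More precisely, it is PSPACE-hard to distinguish games in which player 1 receives a specified morsel in every optimal play from games in which she receives it in none. This holds even if all enjoyments are positive and no player is indifferent between two distinct plates.*

In the **$(k,\gamma)$ group game**, each turn belongs to a specified group of $\gamma$ of the $k$ players. The group selects a morsel, and each member receives her own enjoyment of it. Groups compare outcomes by the Pareto order on their members' total enjoyments. Each $u_i$ is assumed injective.

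**Corollary 3.** *Fix $1\le\gamma\le k$. The problem of computing which morsels each player shares in some optimal play is solvable in polynomial time if $\gamma\ge k-1$, and is PSPACE-hard if $\gamma\le k-2$.*

The tractable case $\gamma=k-1$ is due to [LSS]. The hard cases are new.

## 3. Proof of Theorem 1

The proof in [LSS] exchanges adjacent turns. We instead show that committing a morsel in advance cannot improve the greedy value of any turn. For two players with strict rankings and no constraint, this monotonicity is the Crossout Board Lemma of [LS].

### 3.1 Reserving an unspecified morsel

Write $r_M$ and $\operatorname{cl}_M$ for rank and closure. Suppose $U\subseteq E$ contains a nonloop of $M$. Declare $I$ independent in $M[U]$ if $I+e$ is independent in $M$ for some $e\in U\setminus I$.

This is the classical *principal truncation* [Ox]. It describes what remains available after one unspecified element of $U$ has been reserved. In particular, $M[\{x\}]$ is the contraction $M/x$, with $x$ kept as a loop. We prove the facts we need about it.

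**Lemma 4.** *$M[U]$ is a matroid of rank $r_M(E)-1$. Moreover, $y\in\operatorname{cl}_{M[U]}(S)$ if and only if*

$$
y\in\operatorname{cl}_M(S),\qquad\text{or}\qquad U\subseteq\operatorname{cl}_M(S+y)\ \text{ and }\ U\not\subseteq\operatorname{cl}_M(S). \tag{1}
$$

*Proof.* The family contains the empty set and is closed under subsets. Let $I,J$ belong to it, with $|I|<|J|$. Choose $e\in U\setminus\operatorname{cl}_M(I)$ and $f\in U\setminus\operatorname{cl}_M(J)$.

If some $y\in J$ lies outside $\operatorname{cl}_M(I+e)$, then $I+y+e$ is independent in $M$. Otherwise, comparing ranks gives $\operatorname{cl}_M(J)=\operatorname{cl}_M(I+e)$. Then $I+y+f$ is independent for any $y\in J\setminus\operatorname{cl}_M(I)$. This proves the augmentation axiom.

If $U\not\subseteq\operatorname{cl}_M(S)$, every $M$-basis of $S$ is independent in $M[U]$. If $U\subseteq\operatorname{cl}_M(S)$, none is. In that case a nonloop of $U$ extends to a basis of $\operatorname{cl}_M(S)$ by $r_M(S)-1$ elements of $S$, and these elements are independent in $M[U]$. Hence

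$$r_{M[U]}(S)=r_M(S)-\mathbf 1[U\subseteq\operatorname{cl}_M(S)].$$

Both remaining assertions follow from this formula. ∎

For matroids on $E$, write $N\le M$ if $\operatorname{cl}_M(S)\subseteq\operatorname{cl}_N(S)$ for all $S$. This is the usual quotient relation, and it is transitive.

**Lemma 5.** *Let $N\le M$, and let $U$ contain a nonloop of $M$.*

1. *$M[U]\le M$.*
2. *If $U$ consists of loops of $N$, then $N\le M[U]$.*
3. *If $U$ contains a nonloop of $N$, then $N[U]\le M[U]$.*

*Proof.* Part 1 follows from (1). For the other parts, let $y\in\operatorname{cl}_{M[U]}(S)$. If $y\in\operatorname{cl}_M(S)$, then $y\in\operatorname{cl}_N(S)$, which suffices for both.

Otherwise $U\subseteq\operatorname{cl}_M(S+y)$, and there is some $e\in U\setminus\operatorname{cl}_M(S)$. The exchange property gives

$$y\in\operatorname{cl}_M(S+e)\subseteq\operatorname{cl}_N(S+e).$$

If $U\subseteq\operatorname{cl}_N(S)$, as always holds in part 2, then $y\in\operatorname{cl}_N(S)$, which again suffices. If not, then $U\subseteq\operatorname{cl}_N(S+y)$ and (1) give $y\in\operatorname{cl}_{N[U]}(S)$. ∎

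### 3.2 Greedy values

Fix functions $f_1,\dots,f_h:E\to\mathbb R$ with $h\le r_M(E)$. Call a tuple $(e_1,\dots,e_s)$ *feasible* if its entries are distinct and form an independent set. Call it *greedy* if it lexicographically maximizes $(f_1(e_1),\dots,f_s(e_s))$ among feasible $s$-tuples. Every feasible tuple of length less than $h$ can be extended, so every prefix of a greedy tuple is greedy.

Starting from $M_0=M$, define

$$
\lambda_s(M)=\max\{f_s(e):e\text{ is a nonloop of }M_{s-1}\},
$$

$$
U_s=\{e:f_s(e)\ge\lambda_s(M)\},\qquad M_s=M_{s-1}[U_s].
$$

By definition, $I$ is independent in $M_s$ exactly when there are distinct $e_1\in U_1,\dots,e_s\in U_s$ outside $I$ such that $I\cup\{e_1,\dots,e_s\}$ is independent in $M$.

We claim that a feasible $s$-tuple is greedy exactly when $e_j\in U_j$ for all $j\le s$, and that its values are then $\lambda_1(M),\dots,\lambda_s(M)$. If this holds for $s-1$, the elements that can follow some greedy $(s-1)$-tuple are precisely the nonloops of $M_{s-1}$. The claim for $s$ follows.

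**Lemma 6.** *If $x$ is a nonloop and $h<r_M(E)$, then $\lambda_s(M/x)\le\lambda_s(M)$ for every $s\le h$.*

*Proof.* Run the construction from $N=M[\{x\}]$, obtaining $N_0,N_1,\dots$. By Lemma 5(1), $N_0\le M_0$.

Suppose $N_{s-1}\le M_{s-1}$. Every loop of $M_{s-1}$ is then a loop of $N_{s-1}$, so $\lambda_s(N)\le\lambda_s(M)$.

If equality holds, both constructions use $U_s$, and Lemma 5(3) gives $N_s\le M_s$. If the inequality is strict, $U_s$ consists of loops of $N_{s-1}$. Parts 1 and 2 of Lemma 5 then give $N_s\le N_{s-1}\le M_s$. This completes the induction. ∎

The next lemma controls the mover's own plate.

**Lemma 7.** *Let $\mathbf b$ be a greedy assignment. Suppose an assignment $\mathbf c$ satisfies $u_{P_t}(c_t)\ge u_{P_t}(b_t)$ whenever $P_t\ne i$. Then $A_i(\mathbf c)\preceq_iA_i(\mathbf b)$.*

*Proof.* Obtain $M'$ from $M$ by successive principal truncations at the sets $\{e:u_{P_t}(e)\ge u_{P_t}(b_t)\}$, one for each turn with $P_t\ne i$. The morsels $b_t$ show that each truncation is defined. Both $A_i(\mathbf b)$ and $A_i(\mathbf c)$ are independent in $M'$.

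List $A_i(\mathbf b)$ in priority order as $y_1,\dots,y_\ell$. This tuple is greedy in $M'$ for the functions $u_i,\dots,u_i$. Indeed, a lexicographically better tuple would extend to an assignment in which no other player's turn is worse than in $\mathbf b$. That assignment would be lexicographically better than $\mathbf b$.

Therefore $y_s$ maximizes $u_i$ outside $\operatorname{cl}_{M'}(\{y_1,\dots,y_{s-1}\})$. At least one of the $s$ best morsels of $A_i(\mathbf c)$ lies outside this closure. So $u_i(y_s)$ is at least the $s$-th largest value in $A_i(\mathbf c)$, for every $s$. ∎

The last paragraph is Gale's argument for the matroid greedy algorithm [Ga].

### 3.3 The induction

We prove parts 1–3 of Theorem 1 by induction on $m$. The case $m=0$ is trivial.

After a first move $x$, the subgame is a game of the same kind on $M/x$, with ground set $E-x$. It satisfies (L), and its priority order is obtained by deleting turn 1. Its knight orders are the restrictions of the original ones, because a common morsel does not affect plate comparisons.

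Let $\mathbf c^x$ consist of $x$ followed by a greedy assignment of this subgame. We may take $\mathbf c^{b_1}=\mathbf b$. Fix an equilibrium, and let $\mathbf o^x$ be its outcome after the first move $x$. By induction,

$$\mathbf o^x\approx\mathbf c^x.$$

**Case 1: turn 1 is a lout turn.** This turn is first in priority order, so $b_1$ is a favourite nonloop of $P_1$ and is a legal move. By (L), any other legal move $x$ is a copy of $b_1$. Exchanging $x$ and $b_1$ in $\mathbf b$ gives a greedy assignment beginning with $x$. Hence $\mathbf o^x\approx\mathbf b$ for every legal $x$.

**Case 2: turn 1 is a knight turn of player $i$.** This turn is last in priority order. The other entries of $\mathbf b$ therefore form a greedy $(m-1)$-tuple in $M$. By Lemma 6,

$$
u_{P_t}(c^x_t)\le u_{P_t}(b_t)\qquad\text{for all }t\ge2. \tag{2}
$$

Thus $A_j(\mathbf c^x)\preceq_jA_j(\mathbf b)$ for every $j\ne i$.

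If (2) is strict at a turn with $P_t\ne i$, then $\mathbf c^x<_i\mathbf b$ by (K1). Otherwise Lemma 7 applies, so either $\mathbf c^x<_i\mathbf b$ by (K2), or $\mathbf c^x\approx\mathbf b$.

Consequently, every $\mathbf o^x$ is either equivalent to $\mathbf b$ or strictly worse for player $i$ than $\mathbf o^{b_1}$. The equilibrium must choose an outcome equivalent to $\mathbf b$.

The two cases prove part 1. Inequality (2) gives part 2 at the root, and induction gives it at all other nodes.

For part 3, use induction to choose an equilibrium after $b_1$ whose play is $\mathbf b$. Choose arbitrary equilibria after the other first moves. In both cases above, no $\mathbf o^x$ exceeds $\mathbf b$ in the mover's knight order. Choosing $b_1$ at the root therefore completes an equilibrium.

For part 4, carry out the construction of Section 3.2 in priority order. An element $e$ is a nonloop of $M_{s-1}$ exactly when $U_1,\dots,U_{s-1},\{e\}$ have a transversal independent in $M$. This is an instance of matroid intersection, between $M$ and a transversal matroid. A largest common independent set of two matroids can be found in polynomial time from independence oracles [Ed]. We can thus compute all the $U_s$, and then an independent transversal of $U_1,\dots,U_m$. This transversal is a greedy assignment. ∎

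## 4. The hypotheses cannot be dropped

**The constraint must be a matroid.** Let $\mathcal F$ be a hereditary family whose maximal sets all have size $m$, and suppose it is not a matroid. Choose $I,J\in\mathcal F$ with $|I|<|J|$ such that no element of $J\setminus I$ can be added to $I$.

We use the classical counterexample to the greedy algorithm. Give all $m$ turns to one player. Let $u$ be injective and close to the indicator of $I\cup J$, with the elements of $I$ ranked first. The greedy plate contains exactly $|I|$ elements of $I\cup J$. Maximizing the sum of $u$ extends this player's knight order, and it gives a plate with at least $|J|$ such elements. So among these families, the duality holds for all games exactly when $\mathcal F$ is a matroid.

**Ties cannot be replaced by incomparability.** Apply the definitions to partially ordered rankings, letting a lout take any maximal available morsel. Knights 1, 2, 3 divide $\{x,y,z\}$ in that order, and their preferences are exactly the knight orders. Player 2 ranks $x>y>z$. Player 3 finds any two morsels incomparable.

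Both moves at each of player 2's nodes are maximal, since they give player 3 incomparable plates. Let player 2 leave $y$ to player 3 after the opening move $x$, and leave $x$ after the other two openings. Then the opening $x$ is maximal for player 1, so $(x,z,y)$ is an optimal play. No reversed lout play gives this division, because after player 3 takes $y$, player 2 must take $x$.

**Condition (L) cannot be omitted.** Let player 1 move first as a lout, with ranking $x\sim y>z$. Let knights 2 and 3 follow, with rankings $x>z>y$ and $y>z>x$. Under the knight orders, both $(x,z,y)$ and $(y,x,z)$ are optimal. Players 2 and 3 have opposite strict preferences between them.

## 5. Proof of Theorem 2

Depth-first backward induction with a fixed tie-breaking rule computes an optimal play in polynomial space.

For hardness, we first encode a quantified formula in a two-player knapsack game. We then simulate that game by an unconstrained selection game, in which a third player enforces the capacity out of self-interest. Zero values and ties are allowed until the last step.

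### 5.1 A knapsack game

An instance consists of a set $K$ of items, a capacity $T$, and an even number $q$ of turns. Each item $y$ has a weight $w(y)$ and profits $p_1(y),p_2(y)$. All these numbers are nonnegative integers. The set $K$ includes $q$ *blanks*, whose weights and profits are zero.

Players 1 and 2 alternately select unused items, with player 1 first. The total weight selected by both must remain at most $T$. Each player maximizes her own total profit.

This is a variant of the subset sum game of [DNPS], which Pieterse and Woeginger proved PSPACE-complete [PW]. We need a common pool of items and a statement about every equilibrium, so we give a direct proof.

**Lemma 8.** *From a quantified 3-CNF formula $\Phi$, one can construct in polynomial time a knapsack game with an item $g$ such that, in every equilibrium, player 1 selects $g$ if and only if $\Phi$ is true.*

*Proof.* **Step 1: numbers.** We use the standard subset sum encoding, with one decimal digit per clause. For variable $j$ and $\beta\in\{0,1\}$, let $s_j^\beta$ have digit 1 at the clauses satisfied by setting that variable to $\beta$, and digit 0 elsewhere. For each clause, add two innermost existential variables, each contributing either 0 or 1 to that clause's digit. Let $\sigma$ have every digit equal to 3.

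No carries occur. A clause's digit can be completed to 3 exactly when the clause is satisfied.

Insert dummy variables with $s_j^0=s_j^1=0$ so that the quantifiers alternate, beginning and ending with $\exists$. Then, for some odd $\nu$, the formula $\Phi$ is equivalent to

$$
\exists\beta_1\,\forall\beta_2\cdots\exists\beta_\nu:\quad\sum_{j=1}^\nu s_j^{\beta_j}=\sigma. \tag{3}
$$

**Step 2: the game.** Put

$$
\tau=2+\sigma+\sum_j(s_j^0+s_j^1),\qquad B_j=2^{\nu-j+1}\tau,\qquad \Pi_j=11\cdot3^{\nu-j},
$$

$$
T=\sum_jB_j+\tau+\sigma,\qquad q=\nu+3.
$$

For each $j$ there are two *level-$j$ items*, with weights $B_j+s_j^0$ and $B_j+s_j^1$. Each has profit $\Pi_j$ for both players. Besides these and the blanks, there are five *test items*:

| item | weight | $p_1$ | $p_2$ |
|---|---|---|---|
| $g$ | $\tau$ | 2 | 0 |
| $h$ | $\tau+1$ | 0 | 5 |
| $f$ | 0 | 1 | 3 |
| $c$ and $c'$ | 1 | 0 | 1 |

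For either player, the total profit of all test items and all items at levels after $j$ is at most

$$
10+2\sum_{i>j}\Pi_i=\Pi_j-1. \tag{4}
$$

**Step 3: the levels are played in order.** Call a position after $j\le\nu$ moves *proper* if move $i$ selected a level-$i$ item for every $i\le j$. Such a position determines bits $\beta_1,\dots,\beta_j$. Its remaining capacity is $\sum_{i>j}B_i+\rho_j$, where

$$
\rho_j=\tau+\sigma-\sum_{i\le j}s_i^{\beta_i},\qquad 2\le\rho_j<2\tau.
$$

Consider a proper position just before move $j\le\nu$. Either level-$j$ item fits. The remaining capacity is

$$2B_j-2\tau+\rho_{j-1}<2B_j.$$

So no item of an earlier level fits, and at most one level-$j$ item can ever be selected.

The mover can secure a further profit of at least $\Pi_j$ by taking a level-$j$ item now. Suppose she takes something else. If no level-$j$ item fits afterwards, she never gets one. If one still fits, her opponent can take it on the next move. By (4), the opponent must then receive a level-$j$ item in the equilibrium continuation, so again the mover gets none. In both cases (4) bounds her further profit by $\Pi_j-1$.

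Hence every equilibrium selects a level-$j$ item at every such position. Similar forcing arguments appear in [GHT].

**Step 4: the last three moves.** At a proper position after $\nu$ moves, the remaining capacity is $\rho=\rho_\nu<2\tau$. No level item fits. The remaining movers are 2, 1, 2. We count only the profits from these three moves.

- **Suppose $\rho>\tau$.** Player 2 can take $h$ for 5, and without $h$ she gets at most 4. She therefore receives $h$. Since $g$ and $h$ do not fit together, player 1 misses $g$ and gets at most 1.
- **Suppose $\rho<\tau$.** The item $g$ does not fit, so player 1 gets at most 1. Player 2 can secure 4 by taking $f$ and later one of $c,c'$, since $\rho\ge2$.
- **Suppose $\rho=\tau$.** The item $h$ does not fit. If player 2 first takes $f$ or a blank, player 1 takes $g$, and player 2 finishes with exactly 3. If player 2 first takes $g$, $c$ or $c'$, player 1 takes $f$, and player 2 gets at most 2. So in equilibrium player 1 gets $g$, worth 2, and player 2 gets 3.

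Each player's profit from level items is the same in all proper plays. Thus player 1 strictly prefers $\rho=\tau$, and player 2 strictly prefers $\rho\ne\tau$. The condition $\rho=\tau$ is the equation in (3). Player 1 chooses the existential bits and player 2 the universal bits. Backward induction over proper positions now shows that the equilibrium reaches $\rho=\tau$ exactly when (3) holds. This is also exactly when player 1 selects $g$. ∎

### 5.2 A third player enforces the capacity

Take any knapsack game, and let $N=|K|\ge q$. Let $p$ be one more than the largest profit. Define

$$
D=N+q+2,\qquad L=2D(p+2)+1,\qquad \Omega=2w(K),\qquad \delta=\Omega+1,
$$

$$
Z=\delta D-\Omega+2T+1,\qquad H=\delta D+Z+\Omega.
$$

Note that $Z>0$.

The morsels are the items of $K$, a special morsel $z$, and four disjoint sets $X,V,Y,F$ of $D$ morsels each. The enjoyments are:

| morsel | $u_1$ | $u_2$ | $u_3$ |
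|---|---|---|---|
| in $X$ | $L$ | 0 | $H+\delta$ |
| in $V$ | 0 | $p+2$ | $H$ |
| in $Y$ | 1 | $L$ | 0 |
| in $F$ | 0 | $p+1$ | 0 |
| $z$ | $p+2$ | $p$ | $Z$ |
| $y\in K$ | $p_1(y)+2$ | $p_2(y)$ | $2w(y)$ |

In particular, the first two players rank the classes as follows:

$$
\text{player 1: } X>z>K>Y>V\cup F,\qquad
\text{player 2: } Y>V>F>z>K\cup X.
$$

The turn order is

$$
(1\,2)^{q/2}\quad 3^{D}\quad 1^{D}\quad 2^{2D}\quad 3^{N+1-q},
$$

where exponents denote repetition. There are $N+4D+1$ turns, one per morsel. The construction takes polynomial time.

Call the first $q$ turns the *opening*, and call the four later runs of turns *blocks*. A set $R$ of morsels is **safe** if $R\subseteq K$ and $w(R)\le T$.

**Lemma 9.** *Suppose players 1 and 2 select arbitrary sets $R_1,R_2$ in the opening, and let $R=R_1\cup R_2$. The following holds in every equilibrium of the remaining game.*

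1. *If $R$ is safe, player 3 receives all of $K\setminus R$. The total enjoyments of players 1 and 2 are, respectively,*
$$DL+q+p_1(R_1)\qquad\text{and}\qquad DL+D(p+1)+p_2(R_2).$$
2. *If $R$ is not safe, players 1 and 2 each receive total enjoyment less than $DL$.*

*Proof.* Players 1 and 2 have no turns after their blocks. Each therefore takes a most valuable available set of the prescribed size. In particular, player 1 takes all remaining morsels of $X$, and player 2 takes all remaining morsels of $Y\cup V$. Let $S$ be the set player 3 takes in her first block.

**Step 1: $S\subseteq X\cup V$.** At least $2D-q\ge D$ morsels of $X\cup V$ remain after the opening, so player 3 can secure $DH$. None of these morsels survives to her last block. If $S\not\subseteq X\cup V$, her total is therefore at most

$$(D-1)(H+\delta)+Z+\Omega=DH-\delta.$$

So we need only compare choices $S\subseteq X\cup V$. For these, her total is

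$$
DH+\delta\,|S\cap X|+Z\cdot\mathbf 1[\text{she receives }z]+\theta,\qquad 0\le\theta\le\Omega<\delta, \tag{5}
$$

where $\theta$ is her enjoyment from $K$.

**Step 2: she receives $z$ if and only if $R\subseteq K$ and $S=V$.** If these conditions hold, player 1's block takes $X$ and player 2's block takes $Y\cup F$. This leaves $z$ and $K\setminus R$ for player 3.

Conversely, suppose she receives $z$. Then $z\notin R$. Player 1 passed over $z$ in her block, so all $D$ morsels of $X$ were still available. Hence $R\cap X=\varnothing$ and $S=V$, which also gives $R\cap V=\varnothing$. Player 2 also passed over $z$, so all $2D$ morsels of $Y\cup F$ were still available. Therefore $R\subseteq K$.

**Step 3: player 3's decision.** Say that she *punishes* if $S$ contains all of $X\setminus R$. This is always possible within $X\cup V$. By (5), punishing is strictly better than any non-punishing choice that fails to give her $z$. By Step 2, she therefore punishes whenever $R\not\subseteq K$.

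If $R\subseteq K$, only $S=X$ and $S=V$ remain as candidates. With $S=X$, player 1's block takes $z$ and all of $K\setminus R$, since $D>N+1$. Player 3 then gets exactly $DH+\delta D$. With $S=V$, she gets

$$
DH+Z+\Omega-2w(R)=DH+\delta D+2\bigl(T-w(R)\bigr)+1.
$$

Since weights are integers, she chooses $V$ if $R$ is safe, and punishes otherwise.

**Step 4: the other players' enjoyments.** If $R$ is safe, part 1 follows from the play described in Step 2.

If $R$ is unsafe, player 3 punishes, so no morsel of $X$ remains for player 1's block. Player 1's total is at most

$$\tfrac q2L+D(p+2)<DL.$$

At most $N+1$ remaining morsels rank above $Y$ for player 1. Her block therefore takes either all remaining morsels of $Y$ or at least $D-N-1$ of them. In both cases at most $N+1$ are left for player 2's block. Player 2's total is at most

$$\left(\tfrac q2+N+1\right)L+2D(p+2)<DL.$$

This proves part 2. ∎

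### 5.3 Completing the reduction

Fix any equilibrium of the selection game. An unsafe partial opening has only unsafe completions. A safe partial opening of fewer than $q$ moves can be extended safely by a blank. By Lemma 9, players 1 and 2 both strictly prefer every safe complete opening to every unsafe one. Backward induction shows that, from every safe partial opening, the equilibrium keeps the opening safe.

The safe partial openings are exactly the positions of the knapsack game. On safe complete openings, each of the first two players receives her knapsack profit plus a constant. The equilibrium therefore restricts to an equilibrium of the knapsack game. By Lemma 9(1), player 1 receives an item of $K$ exactly when she selects it in the opening.

Apply this to the game of Lemma 8. In every optimal play, player 1 receives $g$ if and only if $\Phi$ is true. Deciding the truth of quantified 3-CNF formulas is PSPACE-complete [SM]. This proves hardness for $k=3$.

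For $k>3$, give each additional player one turn at the very beginning, and add a new morsel that is her unique favourite. Give it value zero for everyone else. She must take it, after which the three-player game remains.

Finally, number the morsels $y_1,\dots,y_n$ and replace the enjoyments by

$$u_i'(y_j)=2^{n+1}u_i(y_j)+2^j.$$

These values are positive, and distinct plates have distinct totals. The added terms sum to less than $2^{n+1}$, so every strict comparison of the original totals is preserved. Every equilibrium for $u'$ is therefore an equilibrium for $u$. Our analysis covered all equilibria for $u$, so Theorem 2 follows. ∎

## 6. Proof of Corollary 3

If $\gamma=k$, every player shares every morsel, and there is nothing to compute.

If $\gamma=k-1$, we use the translation in [LSS]. Give each turn to the player excluded from its group, let her plate consist of the morsels she misses, and reverse all rankings. Each group's preference then extends the excluded player's knight order. Here (K2) is vacuous, because rankings are strict and all morsels are consumed. Theorem 1 determines the division in polynomial time.

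Suppose $1\le\gamma\le k-2$. Take a three-player instance from Theorem 2, and choose a set $G$ of $\gamma-1$ further players. This is possible because $k\ge\gamma+2$. Replace each turn of player $i\in\{1,2,3\}$ by a turn of the group $G\cup\{i\}$. Any remaining players belong to no group.

The members of $G$ share every morsel in every play, so their totals are constant. The Pareto order of $G\cup\{i\}$ is therefore exactly player $i$'s selfish preference. The two games have the same equilibria, and hardness follows from Theorem 2. ∎

## References

- **[DNPS]** A. Darmann, G. Nicosia, U. Pferschy, J. Schauer, *The subset sum game*, European J. Oper. Res. 233 (2014).
- **[Ed]** J. Edmonds, *Matroid intersection*, Ann. Discrete Math. 4 (1979).
- **[Ga]** D. Gale, *Optimal assignments in an ordered set: an application of matroid theory*, J. Combin. Theory 4 (1968).
- **[GHT]** P. W. Goldberg, A. Hollender, G. Tyrovolas, *Equilibria of round-robin: computational hardness and fairness for few subadditive agents*, arXiv:2609.18309 (2026).
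- **[Ka]** Y. Kawase, *Top trading cycles with indifferences under matroid constraints*, arXiv:2609.32337 (2026).
- **[KC]** D. A. Kohler, R. Chandrasekaran, *A class of sequential games*, Oper. Res. 19 (1971).
- **[KNWX]** T. Kalinowski, N. Narodytska, T. Walsh, L. Xia, *Strategic behavior when allocating indivisible goods sequentially*, AAAI 2013.
- **[LS]** L. Levine, K. E. Stange, *How to make the most of a shared meal: plan the last bite first*, arXiv:1104.0961.
- **[LSS]** L. Levine, S. Sheffield, K. E. Stange, *A duality principle for selection games*, arXiv:1110.2712.
- **[Mo]** H. Moulin, *The Strategy of Social Choice*, North-Holland, 1983.
- **[Ox]** J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
- **[PCL]** U. Pavloff, T. Cazenave, J. Lang, *Sequential elimination voting games*, arXiv:2210.08844.
- **[PW]** A. Pieterse, G. J. Woeginger, *The subset sum game revisited*, Theory Comput. Syst. (2021), doi:10.1007/s00224-021-10034-z.
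- **[SM]** L. J. Stockmeyer, A. R. Meyer, *Word problems requiring exponential time*, STOC 1973.
- **[Sv]** L.-G. Svensson, *Queue allocation of indivisible goods*, Soc. Choice Welf. 11 (1994).
- **[Wa]** T. Walsh, *Strategic behaviour when allocating indivisible goods*, AAAI 2016.
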